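\documentclass[preprint,aps,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\dist{\mathrm{dist}}
\def\bp{\mathbf{p}}

\begin{document}

\title{Threads, tensor constraints and the Cardy-Calabrese formula in hyperinvariant tensor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ling, Liu, Xian and Xiao (arXiv:1807.10247) classified tensor networks on the $\{b,a\}$ tiling of $H^2$ by a rational number $\kappa_c$ which measures the strength of their tensor constraints. They left open whether general constraints have solutions and whether the Cardy-Calabrese formula can be reproduced, and they argued for a non-flat entanglement spectrum (ES) only on grounds of genericity. We construct solutions for every tiling and every $\kappa_c$, with finite bond dimension and a unitary edge tensor, from threads running along critically protected chains. For all $\kappa_c<b/(b-2)$ we obtain solutions whose ES is provably non-flat on every large interval. Our main result is that, within the class having quantum error correction (QEC), the Renyi entropies can be made to agree with $\frac c6(1+\frac1n)\ln l_A$, up to an additive constant and an arbitrarily small relative error, for all intervals and all $n$ above any fixed $n_0>0$. The same networks obey the Ryu-Takayanagi formula for several intervals to this accuracy.
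\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Tensor networks give a discrete picture of how geometry is encoded in entanglement. The minimal cut of a network plays the role of the Ryu-Takayanagi (RT) surface \cite{RT,Swingle}, and isometries between sub networks model the quantum error correction (QEC) behind bulk reconstruction \cite{ADH,HaPPY}. The entanglement spectrum (ES) has been harder to capture. Perfect tensors \cite{HaPPY} and random tensors \cite{Hayden} lead to Renyi entropies which, at leading order, do not depend on the Renyi index.

We shall ask for a network with the following features of the $AdS_3$ vacuum.
\begin{itemize}
\item It is built from one node tensor and one edge tensor of finite dimension, and it has the rotational symmetries of a regular tiling of $H^2$.
\item Its edges are maximally entangled, so no spectrum is put on them by hand.
\item It has QEC in every direction.
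\item An interval $A$ of length $l_A$ obeys the Cardy-Calabrese formula \cite{CC}
\be\label{Cardy}
S_n(A)=\frac c6\Big(1+\frac1n\Big)\ln l_A+O(1).
\ee
\end{itemize}

The hyperinvariant networks of Evenbly \cite{Evenbly}, in which certain products of tensors are isometries, are natural candidates. Ling, Liu, Xian and Xiao \cite{Letter,Chain} reduced any set of such constraints on tensor chains to one rational number $\kappa_c\in[1,a/2]$. On the $\{b,a\}$ tiling they found the thresholds
\be\label{thresholds}
\kappa_h=\frac a2-\frac{a-2}2\sqrt{1-\frac4{(a-2)(b-2)}},\qquad \kappa_1=\frac b{b-2},
\ee
with $\kappa_h<\kappa_1<a/2$. In their classification QEC appears above $\kappa_h$. The ES is non-flat below $\kappa_1$, depends on the interval between $\kappa_1$ and $a/2$, and is flat at $a/2$.

Three issues remained. The existence of tensors obeying a general constraint was left open. Non-flatness was inferred from the failure of a greedy algorithm, which does not imply it. Finally, (\ref{Cardy}) was posed as a problem. A numerical example in \cite{Letter} fits its $n$ dependence only after adding a term that depends on the length of $A$.

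Later works found many more solutions \cite{SP,SFJ,Far,BHZ,Otto,Graph}, as far as we know always for particular constraints on a few nodes. Outside this framework, $n$ dependent entropies have been obtained from non-maximally entangled edges \cite{Hayden,Cheng}, from sums over geometries or bulk gauge fields \cite{Han,AR,DMW}, and recently from a graph which changes with $n$ \cite{WZZ}. We know of no construction which approaches (\ref{Cardy}) while keeping the first three features above.

In this paper we resolve the first two issues (Theorems \ref{thmExist} and \ref{thmNonflat}) and the third up to an arbitrarily small relative error (Theorem \ref{thmCardy}). The last result is a special case of Theorem \ref{thmProfile}: any dependence on $n$ which a finite probability distribution can have is approached by networks with $\kappa_c$ slightly above $\kappa_h$.

Several ingredients have precedents. Critically protected (CP) chains, their floor function description and the adjoint polyline come from \cite{Chain}, and the inflation of layers is studied in \cite{BDF}. Bell pairs routed through a node solve short constraints in \cite{Otto}, and interacting worldlines underlie the solvable circuits of \cite{RRC}. Counting threads by the Crofton formula goes back to \cite{Czech} and is used for tensor networks in \cite{WXZ}. The new mechanism is that CP chains are curved. Two threads along them can interact although one has both ends in $A$ and the other has both ends in $\bar A$. Near $\kappa_h$ these interactions can be made to dominate the entropy.

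The paper is arranged as follows. Section II defines the tensors and proves that they solve the constraints. Section III develops the geometry of threads, and Section IV establishes QEC. Section V computes the ES and proves the main results. Section VI contains the conclusions and open problems. Facts about $H^2$ are collected in Appendix \ref{App}, and are quoted as (H1)--(H6).

\section{Threads in a tensor network}

In this section we recall the constraints of \cite{Chain} and then solve them.

\subsection{Tensor chains and constraints}

The $\{b,a\}$ tiling, $\frac1a+\frac1b<\frac12$, has $a$ regular $b$-gons around each node. We set the curvature to $-1$ and write $P$ for the edge length. The group $\Gamma$ of orientation preserving symmetries acts simply transitively on directed edges. Each node carries a cyclically symmetric tensor $T$ and each edge a symmetric matrix $E$, with bond dimension $d$.

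An open tensor chain $M$ is the contraction of tensors $T$ along a path. Its uncontracted edges, or legs, are divided in planar order into upper legs on the left and lower legs on the right. The lower legs carry $E$. If the $i$th node has $m_i$ upper legs, put
\be
\kappa_{i,j}(M)=\frac{m_i+\cdots+m_j+h-1}h,\quad h=j-i+1,\qquad \kappa_{max}(M)=\max_{i\le j}\kappa_{i,j}(M).
\ee
Section III of \cite{Chain} shows that the constraints derivable from a given set are those with $\kappa_{max}(M)\le\kappa_c$. The classification there also assumes that no other chain is isometric.

\begin{definition}
A pair $(T,E)$ realizes $\kappa_c$ if $E$ is unitary and an open chain $M$ is proportional to an isometry from its upper to its lower legs exactly when $\kappa_{max}(M)\le\kappa_c$.
\end{definition}

To obtain a state $|\Psi\rangle$ we keep the set $\Lambda$ of nodes in a disc of radius $R$ about any point $O$. The boundary legs are the edges with exactly one end in $\Lambda$. An interval $A$ consists of the legs whose midpoints project radially into a given arc of the circle. Let $l_A\ge1$ be the number of legs in the smaller of $A$ and $\bar A$. Let $\sigma$ be the geodesic through the two ends of the arc. Its part inside the disc is the chord, and by (H6) the chord has length
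\be\label{Ll}
L=2\ln l_A+O(1).
\ee
We write $S_n$, $0\le n\le\infty$, for the Renyi entropies of a subsystem or a probability vector. The symbols $C$ and $O(1)$ and the word ``bounded'' refer to constants which may depend on the tiling and the tensors, but not on $R$, $O$, $A$ or $n$.

\subsection{Threads and couplings}

A polyline is a two-sided infinite directed edge path without backtracking. Up to $\Gamma$ it is determined by its left angles $s_i\in\{1,\dots,a-1\}$, in units of $2\pi/a$. Its right angles are $a-s_i$. For rational $\kappa$ we say that it has slope $\kappa$ if
\be\label{slope}
s_i=\lfloor i\kappa+\theta\rfloor-\lfloor(i-1)\kappa+\theta\rfloor
\ee
for some real $\theta$. This is a periodic mechanical sequence \cite{Lothaire}. Changing $\theta$, reversing the order or using ceilings merely shifts it, so all polylines of slope $\kappa$ are related by $\Gamma$. The right angles form such a sequence with slope $a-\kappa$. For $\kappa=\kappa_c$ the polyline is the skeleton of the CP chain. From (\ref{slope}), if $\kappa\le a/2$, any $h\ge1$ consecutive angles satisfy
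\be\label{balance}
\sum s_i>h\kappa-1,\qquad \sum(a-s_i)>h(a-\kappa)-1\ge \frac{ha}2-1 .
\ee

\begin{definition}
A species is a polyline $\gamma$ of rational slope together with an element $W\in\Gamma$ which shifts $\gamma$ forward by $v\ge1$ steps. It has one thread for each coset $g\langle W\rangle$, running along $g\gamma$. A coupling consists of two species $(\gamma,W)$ and $(\gamma',W')$, a node $w$ visited once by each polyline, and a function $\phi(x,y)$ of modulus one. For every $g\in\Gamma$ it places a gate at $gw$ between the threads $g\langle W\rangle$ and $g\langle W'\rangle$.
\end{definition}

We use finitely many species, each belonging to at most one coupling. An uncoupled species is called free. A thread is closed if $W$ has finite order.

One step of a thread is a strand, and each species has $2v$ strands on every edge. Give each strand a label in $\mathbb Z_q$. The labellings of the strands on an edge form a basis of its Hilbert space. The tensor at a node vanishes unless consecutive strands of each thread have equal labels. In that case it equals the product of the phases $\phi(x,y)$ of the gates at the node.

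Identify every outgoing edge with a fixed one by the unique element of $\Gamma$ relating them. Since threads and gates are $\Gamma$ invariant, all nodes then carry the same cyclically symmetric tensor $T$. The identifications made from the two ends of an edge differ by a half turn, which permutes the strands as an involution. Hence $E$ is a symmetric permutation matrix, and in particular it is unitary.

In a finite network a thread breaks into pieces, each joining two legs. The state is
\be\label{state}
|\Psi\rangle\propto\sum_x\ \prod_{\text{gates in }\Lambda}\phi(x_\pi,x_{\pi'})\ \bigotimes_{\text{pieces }\pi}|x_\pi\rangle|x_\pi\rangle ,
\ee
where the two kets sit at the two ends of $\pi$. Closed threads will occur only in free species, where those inside $\Lambda$ contribute a constant factor.

\subsection{Solution of the constraints}

\begin{theorem}\label{thmExist}
Let $\kappa_c\in[1,a/2]$ be rational. If all species have slopes in $[\kappa_c,a/2]$ and at least one has slope $\kappa_c$, then $(T,E)$ realizes $\kappa_c$, whatever the couplings. In particular, $\kappa_c=u/v$ is realized with $d=4^v$.
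\end{theorem}

\begin{proof}
The strands in a chain $M$ join into pieces, and $M$ is a sum over labels of these pieces, weighted by phases. Suppose that every piece has a lower end. Then the lower legs determine all labels, and different upper strands belong to different pieces. So $M^\dagger M\propto1$. If instead some piece has two upper ends, the nonzero map $M$ annihilates vectors with different labels at those ends. Therefore $M$ is isometric if and only if no piece has two upper ends.

Suppose that such a piece runs from node $i$ to node $j>i$. Its angles on the upper side are at most $m_i$ at node $i$, at most $m_j$ at node $j$, and equal to $m_l+1$ at each node $l$ in between. Their sum is at most $h\kappa_{i,j}-1$. For $i=j$ the single angle is at most $m_i-1$, which is the same bound. By (\ref{balance}) the sum exceeds $h\kappa_c-1$, in whichever direction the thread runs. Hence $\kappa_{max}(M)>\kappa_c$.

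Conversely, let $\kappa_{max}(M)>\kappa_c$. Take a shortest sub chain with $\kappa_{i,j}>\kappa_c$ and renumber its nodes $1,\dots,h$. If $h=1$, then $m_1-1\ge\lfloor\kappa_c\rfloor$. A thread of slope $\kappa_c$ makes the angle $\lfloor\kappa_c\rfloor$ somewhere, so one of its images joins two upper legs.

If $h\ge2$, put $\Sigma_l=l\kappa_{1,l}=m_1+\cdots+m_l+l-1$. For $l<h$, minimality gives
\be
\Sigma_l\le l\kappa_c,\qquad \Sigma_h-\Sigma_l-1=(h-l)\kappa_{l+1,h}\le(h-l)\kappa_c .
\ee
Together with $\Sigma_h>h\kappa_c$ these force $\Sigma_l=\lfloor l\kappa_c\rfloor$ for $l<h$, and $\Sigma_h\ge\lfloor h\kappa_c\rfloor+1$. The angles (\ref{slope}) with $\kappa=\kappa_c$ and $\theta=0$ thus obey
\be
s_1=m_1,\qquad s_l=m_l+1\quad(1<l<h),\qquad s_h\le m_h .
\ee
Since $\Gamma$ is transitive on directed edges, some thread follows the sub chain with these angles. It enters and leaves through upper legs.

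The last assertion uses one free species with $q=2$.
\end{proof}

We make two remarks. With free species only, (\ref{state}) is a product of maximally entangled pairs. Its ES is flat for every $\kappa_c$, so the constraints alone never imply non-flatness.

Also, the unitarity of $E$ matters. Give a free strand the weight $\sqrt{p_x}$ on each edge and $1/\sqrt{p_x}$ at each node. The constraints still hold, and every piece becomes a pair with Schmidt weights $p_x$, even for $\kappa_c=a/2$. The flatness results of \cite{Chain} therefore presuppose a unitary $E$, and we keep this requirement throughout.

\section{Geometric description}

In this section we locate the polylines of slope above $\kappa_h$ in $H^2$ and find out when two of them meet.

\subsection{Layers}

Write $\tilde\kappa_h$ for the threshold of the dual tiling $\{a,b\}$. By (\ref{thresholds}), $\kappa_h-1$ and $a-\kappa_h-1$ are the two roots of $y(a-2-y)=(a-2)/(b-2)$. The map $y\mapsto1/(a-2-y)$ sends them to the corresponding roots for the dual tiling. Hence
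\be\label{adjoint}
\kappa\mapsto1+\frac1{a-1-\kappa}
\ee
is an increasing bijection from $(\kappa_h,a-\kappa_h)$ onto $(\tilde\kappa_h,b-\tilde\kappa_h)$.

\begin{lemma}\label{lemLayers}
A polyline $\gamma_0$ of rational slope in $(\kappa_h,a-\kappa_h)$ belongs to a family $\gamma_j$, $j\in\frac12\mathbb Z$, of disjoint simple lines ordered from left to right. They are polylines of the tiling for integer $j$ and of its dual otherwise. Consecutive slopes are related by (\ref{adjoint}) or its dual version. Every compact set lies between two of these lines. An element $W$ which shifts $\gamma_0$ is hyperbolic and preserves each $\gamma_j$.
\end{lemma}

\begin{proof}
Joining the centre of each polygon to the midpoints of its edges cuts the tiling into congruent quadrilaterals. We build strips from abstract copies of this quadrilateral.

Given a slope $\kappa$, mark a line with the letter $X$ at the integers and the letter $Y$ at the points $i(a-1-\kappa)+\theta$, with generic $\theta$. Replace each $X$ by a rung which is half an edge, going from a node on the left to a midpoint on the right. Replace each $Y$ by a rung which is half a dual edge, going from a midpoint on the left to a centre on the right. Insert one quadrilateral between consecutive rungs.

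The left side of this strip is a polyline. Its angle in the strip at a node is one plus the number of $X$'s between two consecutive $Y$'s, so it has slope $\kappa$. The right side is a dual polyline. Its left angle at a centre is one plus the number of $Y$'s between two consecutive $X$'s, so its slope is given by (\ref{adjoint}).

Because (\ref{adjoint}) and its dual are bijections between the two ranges of slopes, we can attach such strips forever on both sides. All angles stay in their allowed ranges. The result is homeomorphic to a plane and has angle $2\pi$ at every vertex. It is complete, being a locally finite union of congruent compact cells. Hence it is $H^2$ with its $\{b,a\}$ tiling.

Each strip is determined by either of its sides, so $W$ preserves every $\gamma_j$. It shifts a simple infinite line, so it has infinite order and is hyperbolic by (H1).
\end{proof}

Such a polyline $\gamma$ therefore stays within a bounded distance of the axis of $W$, which we call its axis. Let $\Omega(\gamma)$ be the closed region on its left. Let $J(\gamma)$, its arc, be the closed arc of the ideal boundary on the left of the axis. The region $\Omega(\gamma)$ lies within a bounded distance of the half plane with ideal boundary $J(\gamma)$. All layers in Lemma \ref{lemLayers} have the same axis and arc.

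\begin{lemma}\label{lemMeet}
If $J(\gamma)$ and $J(\gamma')$ are disjoint but $\Omega(\gamma)$ and $\Omega(\gamma')$ intersect, then $\gamma$ and $\gamma'$ have a common node.
\end{lemma}

\begin{proof}
Suppose that they do not meet. The ends of $\gamma'$ lie outside $\Omega(\gamma)$, so all of $\gamma'$ does. The connected set $\Omega(\gamma)$ then misses the boundary of $\Omega(\gamma')$ and must be contained in $\Omega(\gamma')$. This contradicts the disjointness of the arcs.
\end{proof}

\subsection{Polylines which meet across a geodesic}

\begin{lemma}\label{lemOdd}
Let $\kappa\in(\kappa_h,a/2)$ be rational and let $w$ be a node. There is a cycle of odd length of polylines of slope $\kappa$ through $w$ in which consecutive members have disjoint arcs. Consequently, given two ideal points, one of these arcs contains neither.
\end{lemma}

\begin{proof}
Number the edges at $w$ anticlockwise by integers modulo $a$. Encode a ray from $w$ by integers $z_0,z_1,\dots$, where $z_0$ is its first edge and $z_{i-1}-z_i$ is its left angle at the $i$th node. When two rays separate, the one with the larger entry branches off to the left. Let $\gamma(\theta)$ be the polyline whose outgoing and incoming halves, both read from $w$, are
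\be
z^+_i(\theta)=\lceil\theta-i\kappa\rceil,\qquad z^-_i(\theta)=\lceil\theta+\kappa-i(a-\kappa)\rceil .
\ee
Its left angles are $\lceil\theta-(i-1)\kappa\rceil-\lceil\theta-i\kappa\rceil$ for all $i\in\mathbb Z$, so it has slope $\kappa$.

Let $\kappa\le\theta'-\theta\le a-\kappa$. Then $z_i^+(\theta')\ge z_i^-(\theta)$ and $z^-_i(\theta')\le z^+_i(\theta)+a$, strictly for large $i$. Thus $\gamma=\gamma(\theta)$ and $\gamma'=\gamma(\theta')$ traverse a common finite segment $Q$, possibly just $w$, in opposite directions. At both ends of $Q$ each leaves on the right of the other.

We claim that they have no other common node. Two rays of $\gamma'$ start from $Q$, one at its front and one at its rear, as seen along $\gamma$. If the front ray first returns to $\gamma$ behind $Q$, it encloses the start of the rear ray. As $\gamma'$ is simple, the rear ray must then also return behind $Q$. The same holds with front and rear exchanged. So if there is any return, one ray first returns on its own side of $Q$. With a segment of $\gamma$ it bounds a simple polygon which lies on the right of both polylines.

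By the Gauss-Bonnet theorem the interior angles $x$ of this polygon, in units of $2\pi/a$, satisfy $\sum(a/2-x)>a$. But each of the two corners contributes at most $a/2-1$. By (\ref{balance}), each of the two sides contributes less than $1$. This contradiction proves the claim.

It follows that $\Omega(\gamma)\cap\Omega(\gamma')=Q$, so the arcs have disjoint interiors. If they shared an endpoint, the axes would coincide by (H1). A common translation would then preserve both polylines and produce infinitely many common nodes. So the arcs are disjoint.

Finally, choose $k$ so large that $\delta=ak/(2k+1)\ge\kappa$. The polylines $\gamma(j\delta)$ form a cycle of length $2k+1$. If each of their arcs contained one of two given points, we would have a proper colouring of an odd cycle with two colours.
\end{proof}

\begin{lemma}\label{lemEvery}
Let $\kappa\in(\kappa_h,\kappa_1)$ be rational. For every geodesic $\sigma$ there are two polylines of slope $\kappa$ with a common node whose arcs lie in the two different open ideal arcs bounded by $\sigma$.
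\end{lemma}

\begin{proof}
The layer on the right of a dual polyline of slope $\tilde\kappa=b-1-1/(\kappa-1)$ has slope $\kappa$. The condition $\kappa_h<\kappa<\kappa_1$ is equivalent to $\tilde\kappa_h<\tilde\kappa<b/2$. Apply Lemma \ref{lemOdd} to the dual tiling, at the centre of any polygon, with the two ends of $\sigma$. Passing to the next layer, we find a polyline of slope $\kappa$ whose region contains the polygon and whose arc lies strictly on one side of $\sigma$. Colour the polygon by that side.

Such a region stays within a fixed distance of the corresponding side of $\sigma$, so both colours occur. Two adjacent polygons therefore have different colours, and Lemma \ref{lemMeet} applies to their polylines.
\end{proof}

\section{Quantum error correction (QEC)}

The criterion $\kappa_c>\kappa_h$ of \cite{Chain} applies to our tensors. In this section we verify QEC directly for the disc cutoff, using two estimates which are also needed for the ES.

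Assume that all slopes exceed $\kappa_h$. By periodicity there is $\Delta$ such that each thread can be parametrized to stay within $\Delta$ of a point $\alpha(s)$ moving along its axis. Let $f(s)$ be the signed distance from $\alpha(s)$ to $\sigma$, positive on the side of $A$. By (H2), $f$ has no negative local minimum and no positive local maximum, and $|\sinh f|$ is convex. Put $K_0=2\Delta+P$ and $K_1=K_0+2\Delta$.

\begin{lemma}\label{lemPiece}
(i) A piece with both ends in $A$ stays within $K_0$ of the $A$ side of $\sigma$, and likewise for $\bar A$.

(ii) Suppose that a piece comes within $K_0$ of $\sigma$ and has an end farther than $K_1$ from $\sigma$. Beyond that end the thread stays on the same side, farther than $K_0$ from $\sigma$, and its ideal endpoint lies strictly on that side.
\end{lemma}

\begin{proof}
(i) The midpoint of a leg in $A$ has signed distance at least $-P/2$. So $f\ge-\Delta-P/2$ at both ends of the piece, and hence in between.

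(ii) We have $|f|\le K_0+\Delta$ at one point of the piece and $|f|>K_0+\Delta$ at the end. By convexity $|f|$ increases without bound from there on.
\end{proof}

\begin{theorem}\label{thmQEC}
If $\kappa_c>\kappa_h$, any operator inserted on an edge on the $A$ side of $\sigma$, farther than $K_1$ from $\sigma$, can be pushed to $A$. That is, the insertion has the same effect on $|\Psi\rangle$ as an operator acting on $A$.
\end{theorem}

\begin{proof}
The edge cuts each piece through it into two halves. Along one of them $f$ does not decrease, and we select that half. It stays farther than $K_0$ from $\sigma$ and ends in $A$. By Lemma \ref{lemPiece}(i), every piece which meets it has an end in $A$.

By linearity we may insert a matrix unit. It prescribes a label $y$ on each selected half and a label $x$ on the other half. The same state is obtained from (\ref{state}) in three steps. We project the selected ends onto $x$, change them to $y$, and correct the phases of the gates on the selected halves. The correction depends only on labels which can be read in $A$.
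\end{proof}

\section{Entanglement spectrum (ES)}

We now reduce the ES to a counting problem and then choose couplings for which the count can be done.

\subsection{Reduced density matrix}

Fix a probability vector $\bp=(p_0,p_1,\dots)$ with finitely many rational entries, and take $q\ge2$ to be a common denominator. Choose a map $\chi:\mathbb Z_q\to\mathbb Z_q$ whose nonempty fibres have sizes $qp_j$. From now on all gates use
\be\label{phase}
\phi(x,y)=e^{2\pi i\chi(x)y/q}.
\ee
Then $(\phi\phi^\dagger)_{xx'}/q^2=\delta_{\chi(x)\chi(x')}/q$. Hence the state $q^{-1}\sum\phi(x,y)|x\rangle|y\rangle$ has Schmidt weights $\bp$.

Fix $\rho>0$. A thread is far if its axis has distance at least $\rho$ from $\sigma$, and near otherwise. A gate is separated if its two threads are far and their axes lie on opposite sides of $\sigma$. Let $N$ be the number of separated gates in $\Lambda$. Let $N'$ be the number of threads whose axes come within $\rho$ of the chord.

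\begin{lemma}\label{lemES}
Suppose that all species are coupled and have slopes in $(\kappa_h,a/2]$, and that every $W$ has translation length greater than $2\ln\coth(\rho/2)$. Then for each interval there is a probability vector $\bp'$ such that, for all $n$,
\be\label{ES}
\big|S_n(A)-NS_n(\bp)-S_n(\bp')\big|\le C,\qquad S_0(\bp')\le N'\ln q+C .
\ee
\end{lemma}

\begin{proof}
Call a piece crossing if it has one end in $A$ and one in $\bar A$. Call it exceptional if it has an end within $K_1$ of $\sigma$. By (H6) the number of exceptional pieces is bounded. We make all of them crossing by moving one end to the other subsystem where necessary. This changes $S_n$ by at most $C$, because $|S_n(XY)-S_n(X)|\le\ln\dim Y$ for all $n$ \cite{vDH}. We could equally well declare any further bounded set of pieces exceptional.

Call a gate active if it joins a piece with both ends in $A$ to a piece with both ends in $\bar A$. The two labels of any other gate can both be read in $A$, or both in $\bar A$. Its phase is therefore removed by a local unitary. What remains of (\ref{state}) is a maximally entangled pair for each crossing piece, times a state which factorizes over the connected components of the graph formed by pieces and active gates.

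By Lemma \ref{lemPiece}(i), active gates lie within $K_0$ of $\sigma$. So do separated gates, and every non-exceptional crossing piece meets $\sigma$. Lemma \ref{lemPiece}(ii) applies to all non-exceptional pieces involved. Each is the only piece of its thread within $K_0$ of $\sigma$, and its ends lie on the same sides as the ideal ends of the thread. Thus the axes at an active gate lie on opposite sides of $\sigma$. Conversely, a separated gate in $\Lambda$ is active unless one of its pieces is exceptional.

A far thread has at most one gate whose other axis lies beyond $\sigma$. Indeed, its gates are related by nonzero powers of the translation along its axis. With two such gates, the half plane beyond $\sigma$ would project onto a segment of this axis at least one translation length long. This is excluded by (H3).

Consequently all but a bounded number of the $N$ separated gates are active, and each of those is an isolated edge of the graph. By (\ref{phase}) each contributes exactly $S_n(\bp)$.

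Let $\bp'$ be the spectrum of the remaining factor. Every remaining active gate involves a piece of a near thread, and every non-exceptional crossing piece belongs to a near thread. Fixing the labels of these pieces and of the exceptional ones leaves a product state between $A$ and $\bar A$. So each such piece adds at most $\ln q$ to $S_0(\bp')$.

It remains to count these near threads. Their axes pass within a bounded distance of the chord. If such an axis is not counted in $N'$, it comes within $\rho$ of $\sigma$ beyond an end of the chord. By convexity of distance it then passes within a bounded distance of that end. Only boundedly many threads do so.
\end{proof}

To realize a prescribed $\kappa_c$ below the slopes of the couplings, we add one free species of slope $\kappa_c$ and use Theorem \ref{thmExist}. This adds a tensor factor with flat ES. Each of its crossing pieces uses an edge close to the chord. Its entropy is therefore at most $C_f(L+1)$, where $C_f$ depends only on the tiling, $\kappa_c$ and $q$.

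\subsection{$\kappa_c<\frac b{b-2}\Rightarrow$ solutions with non-flat ES}

\begin{theorem}\label{thmNonflat}
Every rational $\kappa_c\in[1,\kappa_1)$ is realized by tensors such that, for some $\eta>0$, all intervals and all $n<n'$,
\be\label{nonflat}
S_n(A)-S_{n'}(A)\ge\eta\,[S_n(\bp)-S_{n'}(\bp)]\ln l_A-C .
\ee
Every rational $\kappa_c\in[\kappa_1,a/2)$ is realized by tensors for which (\ref{nonflat}) holds on a family of arbitrarily long intervals.
\end{theorem}

For $\bp=(\frac23,\frac13)$ the bracket is positive. So the Renyi entropies of different orders differ already in their logarithmic terms.

\begin{proof}
Let $\kappa_c<\kappa_1$, and choose a rational $\kappa\in(\kappa_h,\kappa_1)$ with $\kappa\ge\kappa_c$. For a unit tangent vector $u$ of $H^2$, apply Lemma \ref{lemEvery} to the geodesic tangent to $u$. The two axes obtained lie on opposite sides of it, at a positive distance. This remains true, with a uniform distance, for the geodesics tangent to all vectors close to $u$.

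The unit vectors modulo $\Gamma$ form a compact space, so finitely many such neighbourhoods cover it. Take one coupling for each. There are then $\rho,r>0$ such that every point of every geodesic is within $r$ of a gate separated by that geodesic. Replacing each $W$ by a power, we meet the condition of Lemma \ref{lemES}.

Points spaced by $3r$ along the chord give distinct separated gates. By (H6) all but boundedly many lie in $\Lambda$. Hence $N\ge L/(3r)-C$. Now (\ref{nonflat}) follows from (\ref{ES}) and (\ref{Ll}), since $S_n(\bp')\ge S_{n'}(\bp')$ and the free species has flat ES.

For $\kappa_1\le\kappa_c<a/2$, couple two polylines of slope $\kappa_c$ with disjoint arcs and a common node, as given by Lemma \ref{lemOdd}. By (H1) some axis $\sigma$ of $\Gamma$ separates the two arcs. The translates of the gate along $\sigma$ give $N\ge\eta'L-C$, with $\eta'>0$, for every chord on $\sigma$. The rest of the argument is unchanged.
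\end{proof}

\subsection{$\kappa_c$ close to $\kappa_h\Rightarrow$ arbitrary dependence on $n$}

The next step is to make the term $NS_n(\bp)$ dominate (\ref{ES}), with the same density along every geodesic. We couple threads whose axes are a large distance $D$ apart. A geodesic then separates of order $D$ gates per unit length, whereas the density of near threads does not grow with $D$.

\begin{theorem}\label{thmProfile}
For every rational probability vector $\bp$ and every $\epsilon>0$ there is $\kappa_*\in(\kappa_h,\kappa_1)$ with the following property. For each rational $\kappa_c\in[1,\kappa_*]$ and each sufficiently large $\nu$, there are tensors realizing $\kappa_c$ such that, for all intervals and all $0\le n\le\infty$,
\be\label{profile}
\big|S_n(A)-\nu S_n(\bp)\ln l_A\big|\le\epsilon\,\nu\ln l_A+C .
\ee
\end{theorem}

\begin{proof}
\emph{The layers.} Take a polyline $\gamma_0$ of slope $a/2$, an element $W$ shifting it, and the layers $\gamma_j$ of Lemma \ref{lemLayers}. Let $\ell$ be the translation length of $W$ and $o$ a point on its axis. By (\ref{adjoint}), the slope of $\gamma_{j+1}$ is obtained from that of $\gamma_j$, for integer $j$, by
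\be
F(\kappa)=1+\Big(b-2-\frac1{a-1-\kappa}\Big)^{-1}.
\ee
This map is increasing and fixes $\kappa_h$. The inequality $(a-2)(b-2)>4$ gives $F(a/2)<\kappa_1$. So the slope of $\gamma_j$ lies in $(\kappa_h,\kappa_1)$ for all integers $j\ge1$.

\emph{Placing the axes.} For a unit vector $u$ based at $z_u$, let $H_u$ be the half plane behind it, bounded by the perpendicular to $u$ at $z_u$. By (H1), some $g\in\Gamma$ maps $J(\gamma_0)$ into the interior of the ideal arc of $H_u$. This condition is open in $u$, so finitely many $g$ suffice on a compact fundamental domain. Since $\Gamma$ acts freely on unit vectors, we obtain a measurable equivariant choice $g(u)$ and a constant $r$ with
\be
\dist(g(u)o,z_u)\le r .
\ee
Fix $\rho>r$ with $2\ln\coth(\rho/2)<\ell$. By (H4) there is $\rho'$ such that $H_u$ has distance at least $\rho$ from $\sigma$ whenever $u$ points at $\sigma$ from a distance at least $\rho'$. All these constants depend only on the tiling.

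\emph{The couplings.} Let $D\ge1$. Follow the geodesic from $u$ for a length $D$, and let $u^*$ be the reversed tangent at the end. Choose an integer $j\ge1$ such that $\Omega(\gamma_j)$ contains the disc of radius $D+2r$ about $o$. Put $\gamma=\gamma_j$ and let $\kappa_*$ be its slope.

The half planes $H_u$ and $H_{u^*}$ are at distance $D$, so $g(u)\gamma$ and $g(u^*)\gamma$ have disjoint arcs. Both of their regions contain $g(u^*)o$. By Lemma \ref{lemMeet} they have a common node.

The element $t=g(u)^{-1}g(u^*)$ takes finitely many values. The sets
\be
U_{g,t}=\{u:\ g(u)=g,\ g(u^*)=gt\}
\ee
partition the unit vectors. Measure them by area times angle. The volume $V_t$ of $U_{g,t}$ does not depend on $g$, and $\sum_tV_t=V$ is the volume of a fundamental domain. For each $t$ with $V_t>0$, take $\lceil\mu V_t\rceil$ independent copies of a coupling between $(\gamma,W)$ and $(t\gamma,tWt^{-1})$. We take $\mu$ so large that $\lceil\mu V_t\rceil\le(1+1/D)\mu V_t$.

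\emph{Counting separated gates.} The gates labelled by $(g,t)$ lie within a bounded distance of all segments $[z_u,z_{u^*}]$ with $u\in U_{g,t}$. If these gates are separated, all those segments cross $\sigma$, because $\rho>r$. If the gates are also in $\Lambda$, the crossings lie within a bounded distance of the chord. By the Crofton formula (H5),
\be\label{Nupper}
N\le4\mu(D+1)L+C .
\ee

Conversely, suppose that $[z_u,z_{u^*}]$ crosses the chord outside a bounded neighbourhood of its ends, and that $z_u$ and $z_{u^*}$ are both at least $\rho'$ from $\sigma$. Then the gates associated with $u$ are separated, and by (H6) they lie in $\Lambda$. The $\rho'$ neighbourhood of $\sigma$ has area $2\sinh\rho'$ per unit length, and $u\mapsto u^*$ preserves volume. So the condition on the two endpoints excludes a volume of at most $8\pi L\sinh\rho'+C$. Hence
\be\label{Nlower}
N\ge\mu(4D-8\pi\sinh\rho')L-C .
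\ee

\emph{Counting near threads.} There are at most $4\mu V$ species. In each, a thread is specified by a coset $g'\langle W\rangle$ and runs along $g'\gamma$. If its axis comes within $\rho$ of the chord, we can choose $g'$ with $g'o$ within $\rho+\ell$ of the chord. There are at most $C_0(L+1)$ such elements of $\Gamma$, with $C_0$ depending only on the tiling. So
\be\label{Nprime}
N'\le4\mu VC_0(L+1).
\ee

\emph{Conclusion.} Add a free species of slope $\kappa_c$, and require $\mu\ln q\ge C_f$. Insert (\ref{Nupper})--(\ref{Nprime}) into (\ref{ES}) and use $S_n(\bp)\le\ln q$. This gives
\be\label{inL}
\big|S_n(A)-4\mu DL\,S_n(\bp)\big|\le C_1\mu L\ln q+C ,
\ee
where $C_1$ depends only on the tiling, and in particular not on $D$. Choose $D\ge C_1\ln q/(4\epsilon)$ and put $\nu=8\mu D$. Then (\ref{Ll}) turns (\ref{inL}) into (\ref{profile}).
\end{proof}

\subsection{Cardy-Calabrese formula}

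\begin{theorem}\label{thmCardy}
On any hyperbolic $\{b,a\}$ tiling, let $\epsilon>0$ and $n_0>0$. There is $\kappa_*\in(\kappa_h,\kappa_1)$ such that, for each rational $\kappa_c\in[1,\kappa_*]$ and each sufficiently large $c$, some tensors of finite bond dimension realize $\kappa_c$ and satisfy
\be\label{main}
\Big|S_n(A)-\frac c6\Big(1+\frac1n\Big)\ln l_A\Big|\le\epsilon\,\frac c6\ln l_A+C
\ee
for all cutoffs, all intervals and all $n_0\le n\le\infty$. For $\kappa_c>\kappa_h$ these networks have QEC.
\end{theorem}

\begin{proof}
We may assume $n_0<1$. We take for $\bp$ a truncated Cardy density of states, in the spirit of \cite{CL}. Let $k$ be a large integer and $\beta=k\ln2$. For each $j=0,\dots,\lceil k/n_0^2\rceil$ include $\lfloor2^{2\sqrt{kj}}\rfloor$ outcomes of weight $2^{-j}$, and normalize. Put
\be
Z(n)=\sum_j\lfloor2^{2\sqrt{kj}}\rfloor\,2^{-nj}.
\ee
The exponent $2\sqrt{kj}-nj$ has its maximum $k/n$ at $j=k/n^2$, and the sum has $O(k)$ terms. So $\ln Z(n)=\beta/n+O(\ln k)$ for each fixed $n\ge n_0$. For $n\ne1$ it follows that
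\be
\frac{S_n(\bp)}\beta=\frac{\ln Z(n)-n\ln Z(1)}{(1-n)\beta}\longrightarrow1+\frac1n\qquad(k\to\infty).
\ee
Also $S_\infty(\bp)/\beta=\ln Z(1)/\beta\to1$. These functions are monotone in $n$, and the limit is continuous on $[n_0,\infty]$. The convergence is therefore uniform there, including at $n=1$.

Fix $k$ with $|S_n(\bp)-\beta(1+1/n)|\le\epsilon\beta/2$ on this range. Apply Theorem \ref{thmProfile} with $\epsilon\beta/2$ in place of $\epsilon$, and put $c=6\nu\beta$. QEC follows from Theorem \ref{thmQEC}.
\end{proof}

The restriction to $n\ge n_0>0$ cannot be removed. In any network of finite bond dimension, the cut along the chord bounds all $S_n(A)$ by one multiple of $L+1$, while the coefficient in (\ref{Cardy}) diverges as $n\to0$.

\subsection{Several intervals}

Let $A$ be a union of $m$ intervals. Join their $2m$ endpoints in pairs by chords $\sigma_1,\dots,\sigma_m$ of minimal total length $L_A$. These chords are disjoint and form the RT surface.

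\begin{theorem}\label{thmRT}
For the tensors of Theorem \ref{thmCardy} and all $n\ge n_0$,
\be
\Big|S_n(A)-\frac c{12}\Big(1+\frac1n\Big)L_A\Big|\le\epsilon\,\frac c{12}L_A+C_m ,
\ee
where $C_m$ depends only on $m$ and the tensors.
\end{theorem}

\begin{proof}
The free species is bounded chord by chord as before, so we consider the coupled ones. By (H6), choose $K_2$ such that any point of a piece within $K_1$ of one of the $m$ full geodesics is within $K_2$ of its chord.

We first show that only boundedly many pieces come within $K_2$ of two given chords. Let $y_1\in\sigma_1$ and $y_2\in\sigma_2$ be nearest points, and let $x_i\in\sigma_i$ be arbitrary. Removing the segments $[x_i,y_i]$ and inserting $[x_1,x_2]$ and $[y_1,y_2]$ gives another pairing of the endpoints. By minimality,
\be
\dist(x_1,y_1)+\dist(x_2,y_2)\le\dist(x_1,x_2)+\dist(y_1,y_2).
\ee
If $\dist(y_1,y_2)\le1$, the detour from $x_1$ to $x_2$ through $y_1$ costs at most $2$. Otherwise the chords lie in the half planes behind the two ends of $[y_1,y_2]$, and the angle $x_1y_1x_2$ is bounded below. In both cases $[x_1,x_2]$ passes within a universal distance of $y_1$, because hyperbolic triangles are thin. A piece follows its axis within $\Delta$. So a piece close to both chords passes within a bounded distance of $y_1$, and there are boundedly many such pieces.

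Declare these pieces exceptional, as well as those ending within $K_1$ of any of the $m$ geodesics. Every other piece comes within $K_1$ of at most one geodesic. If it comes that close to $\sigma_i$, no other chord separates it from $\sigma_i$, so $\sigma_i$ alone decides which of its ends lie in $A$.

A non-exceptional crossing piece crosses a chord. At an active gate one of the two pieces crosses a chord, and by Lemma \ref{lemPiece}(i) the gate lies within $K_0$ of that geodesic. Hence the crossing pieces and the active graph split into $m$ disjoint parts, one for each chord. Each part is the one treated in Lemma \ref{lemES}, with a bounded number of extra exceptional pieces. Adding the $m$ estimates (\ref{inL}) proves the claim.
\end{proof}

\section{Conclusions and outlooks}

We have shown that every class in the classification of \cite{Chain} is populated, on every tiling and for every rational $\kappa_c$. Throughout the non-flat class there are solutions whose Renyi entropies differ at order $\ln l_A$ on all large intervals. The authors of \cite{Chain} singled out the window $\kappa_h<\kappa_c<\kappa_1$ as the most promising one for holography. Theorem \ref{thmCardy} confirms this expectation. In that window QEC and maximally entangled edges are compatible with the Cardy-Calabrese formula to any prescribed relative accuracy.

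Several questions remain. Firstly, our accuracy improves by letting $\kappa_c$ approach $\kappa_h$, at the cost of large $d$ and $c$. The margin $K_1$ in Theorem \ref{thmQEC} and the additive constants grow as well. We have not proved that this trade-off is necessary, nor decided whether $\epsilon=0$ is possible for $n\ge1$.

Secondly, Theorem \ref{thmRT} controls the logarithmic terms only. It says nothing about the finite mutual information, and we have not established QEC in a connected entanglement wedge of several intervals.

Finally, we make no claim that these states reproduce the correlation functions of a CFT. Theorem \ref{thmProfile} shows that symmetry and tensor constraints leave the $n$ dependence essentially arbitrary near $\kappa_h$. A further principle is therefore needed to select (\ref{Cardy}), and it would be interesting to see whether conditions on correlation functions provide one.

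\appendix
\section{Facts on hyperbolic geometry}\label{App}

\begin{description}
\item[(H1)] The group $\Gamma$ is a cocompact Fuchsian group. Its elements of infinite order are hyperbolic. Two of their axes with a common endpoint coincide, and the two elements then have a common nontrivial power. The pairs of attracting and repelling fixed points are dense among all pairs of ideal points \cite{Beardon}. High powers of an element move any closed arc avoiding its repelling point into any neighbourhood of its attracting point.

\item[(H2)] In the hyperboloid model, the signed distance $f$ from a unit speed geodesic $\alpha(s)$ to $\sigma$ obeys $\sinh f=\langle\alpha(s),e\rangle$, where $e$ is the unit normal of $\sigma$. Since $\alpha''=\alpha$, we have $(\sinh f)''=\sinh f$.

\item[(H3)] If two geodesics are at distance $\rho>0$, the second, together with the half plane beyond it, projects orthogonally into a segment of the first of length $2\ln\coth(\rho/2)$. This follows from the relation $\sinh\rho\,\sinh x=1$ for the half length $x$, valid in a quadrilateral with three right angles and one ideal vertex \cite{Beardon}.

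\item[(H4)] Let $u$ point at $\sigma$ from a point $z_u$ at distance $\delta$ from $\sigma$. For large $\delta$, $\sigma$ subtends an angle less than $\pi/4$ at $z_u$. Any point of $H_u$ and any point of $\sigma$ are then seen from $z_u$ at an angle of at least $\pi/4$. The sine rule gives $\sinh\dist(H_u,\sigma)\ge\sinh\delta/\sqrt2$.

\item[(H5)] The volume of the set of unit vectors whose forward segments of length $D$ cross a given geodesic segment of length $L$ is $DL\int_0^{2\pi}|\sin\theta|\,d\theta=4DL$. This is the invariance of the volume under the geodesic flow \cite{Santalo}.

\item[(H6)] Parametrize $\sigma$ by arc length from the midpoint of the chord. The hyperbolic Pythagorean theorem gives
\be
\frac{\cosh\dist(O,\sigma(s))}{\cosh R}=\frac{\cosh s}{\cosh(L/2)} .
\ee
So a point $z$ within $K$ of $\sigma$ which projects to $\sigma(s)$ satisfies
\be
\big|\dist(O,z)-R-|s|+L/2\big|\le K+2\ln2 .
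\ee
Hence the legs close to $\sigma$ lie close to the ends of the chord, and their number is bounded. Apart from a bounded neighbourhood of those ends, a node close to $\sigma$ is in $\Lambda$ exactly when it projects onto the chord.

If the smaller arc has opening angle $\vartheta$, then $\sinh(L/2)=\sinh R\,\sin(\vartheta/2)$. Its length $\vartheta\sinh R$ thus lies between $2\sinh(L/2)$ and $\pi\sinh(L/2)$. Every leg is close to the circle, and every point of the circle is close to a leg. So $l_A+1$ and $\sinh(L/2)+1$ have a ratio bounded above and below, which proves (\ref{Ll}).
\end{description}

\end{document}
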